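\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\nparagraph}[1]{\vskip.2cm\textit{#1}.}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\mathfrak{h}_{\rm sys}}
\newcommand{\ho}{\mathfrak{h}_{\rm osc}}
\newcommand{\hr}{\mathfrak{h}_{\rm resv}}
\newcommand{\hf}{\mathfrak{h}_{\rm fast}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Elimination of an excited oscillator]{Elimination of an oscillator
mode from quantum stochastic differential equations with arbitrary initial
states and unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

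\begin{abstract}
We determine, on the whole Hilbert space, the strong coupling limit of a
system that interacts with a Markovian reservoir through a damped oscillator.
The system operators need only satisfy two essential self-adjointness
conditions, and the limit equation may explode. Quanta initially present in
the oscillator leave in an initial layer, during which they act on the system.
We compute this action and show that it is missing from the limit theorem of
Gough and van Handel. For bounded free Hamiltonian and emission operator we
also treat initial states that depend on the scaling parameter $\eps$. With
$N$ initial quanta, the limit formula persists for $\eps N\to0$, and the
oscillator can be eliminated if and only if $\eps\log(1+N)\to0$. Both
thresholds are sharp. Between them the system receives a further kick, which
we compute when the scattering operator has finite spectrum.
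\end{abstract}

\keywords{Singular perturbation; Quantum stochastic differential equations;
Adiabatic elimination; Initial layer}

\maketitle

\section{Introduction}

An atom in a leaky single-mode cavity is described by the
Hudson--Parthasarathy \cite{HP} quantum stochastic differential equation (QSDE)
\begin{equation}\label{eq:qsde}
 dU_t(\eps)=\{L_\eps\,dA_t^\dag-L_\eps^\dag\,dA_t+K_\eps\,dt\}\,U_t(\eps),
 \qquad U_0(\eps)=I,
\end{equation}
where $L_\eps=\sqrt{\gamma/\eps}\,b$,
$K_\eps=-\frac{\gamma}{2\eps}N-iH(\eps)$, and
$$
 H(\eps)=\frac1\eps\,E_{11}N+\frac1{\sqrt\eps}\,(E_{10}b^\dag+E_{01}b)+E_{00}.
$$
Here $b$ annihilates a cavity photon, $N=b^\dag b$, $\gamma>0$, and the
operators $E_{ij}=E_{ji}^\dag$ act on the atom. In the bad cavity limit
$\eps\to0^+$ one hopes to replace \eqref{eq:qsde} by an equation for the atom
and the external field alone.

The cavity empties in a time of order $\eps$, which suggests that its initial
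state is irrelevant. During that time, however, each photon subjects the atom
to the Hamiltonian $E_{11}/\eps$, so the net effect is of order one. Our
purpose is to prove a limit theorem that accounts for this effect and thus
holds for every initial state.

\nparagraph{Previous work}
Let $V_t(\eps)$ solve \eqref{eq:qsde} with $H(\eps)=0$, and let
$\tilde U_t(\eps)=V_t(\eps)^\dag U_t(\eps)$. The main theorem of Gough and van
Handel \cite[Theorem 4.2]{GvH} assumes that all $E_{ij}$ are bounded and that
$\|E_{11}\|<\gamma/2$. It states that $\tilde U_t(\eps)$ converges weakly, on
an exponential domain of the oscillator and the field, to the solution of
\begin{equation}\label{eq:limit}
 d\tilde U_t=\{(\tilde W-I)\,d\Lambda_t+\tilde L\,dA_t^\dag
 -\tilde L^\dag\tilde W\,dA_t
 -(\tfrac12\tilde L^\dag\tilde L+i\tilde H)\,dt\}\,\tilde U_t,
\end{equation}
where, with $R=(\gamma/2+iE_{11})^{-1}$,
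$$
 \tilde W=\gamma R-I,\qquad \tilde L=i\sqrt\gamma\,RE_{10},\qquad
 \tilde H=E_{00}+\operatorname{Im}(E_{01}RE_{10}).
$$
For an excited oscillator this statement needs a correction (Example
\ref{ex:counter}). In \cite[section 4]{GvH} the coefficient
$\check E_{00}(t,\eps)$ contains the term
$\bar\alpha_1\alpha_2\eps^{-1}e^{-\gamma t/\eps}E_{11}$, where $\alpha_{1,2}$
are the oscillator amplitudes. This term tends to zero for each $t>0$ and is
dropped there, but its integral does not tend to zero.

Later results on QSDEs start the fast subsystem in its ground space. Bouten
and Silberfarb \cite{BS} treat bounded coefficients. The closest result to
ours is that of Bouten, van Handel and Silberfarb \cite{BvHS}, who prove strong
convergence for \eqref{eq:qsde} with arbitrary bounded $E_{ij}$ and an
initially empty oscillator. Their general theorem admits unbounded
coefficients. It assumes a domain invariant under the coefficients and the
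inverse of the fast generator, a unitary solution of the limit equation, and a
core condition on the limit generators. For the ground space there are also
error bounds \cite{TN} and extensions to networks \cite{GNW,Bou}. The related
Markov limit with bounded couplings is treated in \cite{BGGN,Ree}.

The idea that a fast transient changes the effective initial condition is
familiar for master equations under the name of initial slip \cite{HL}; see
\cite{CHL} for a recent rigorous treatment of general initial data near the
Zeno limit. Such results do not retain the field. Our tools include the
associated semigroups of a cocycle and the Trotter--Kato theorem, used as in
\cite{LW,BvHS}.

\nparagraph{Statement of the problem}
We ask for the limit of \eqref{eq:qsde} with no restriction on the initial
state, no bound on the $E_{ij}$, and no assumption about the limit equation.
Under the self-adjointness condition (A) below we prove that
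\begin{equation}\label{eq:main}
 \tilde U_t(\eps)\longrightarrow\tilde U_t\,(I+iE_{11}/\gamma)^{-N},
 \qquad t>0,
\end{equation}
in the weak operator topology, and we identify the vectors on which the
convergence is in norm (Theorem \ref{thm:main}). The extra factor is not
unitary, because the initial photons leave in a pulse whose shape depends on
$E_{11}$. Resolving that pulse on its own time scale restores strong
convergence whenever the limit does not explode (Theorem \ref{thm:layer}).
The limits of the observables follow (Theorem \ref{thm:obs}).

We then ask how large the initial excitation may be as $\eps\to0^+$. Theorem
\ref{thm:large} gives the exact range when $E_{00}$ and $E_{10}$ are bounded.

\section{Preliminaries}

Let $\mathfrak h=\hs\otimes\ho\otimes\hr$, where $\hs$ is separable,
$\ho=\Gamma(\mathbb C)$ and $\hr=\Gamma(L^2(\mathbb R_+))$. We write $e(f)$
for exponential vectors, $\pi(f)=e(f)/\|e(f)\|$, $\Omega$ for the field
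vacuum, $W(f)$ for Weyl operators, and $|n\rangle$ for the number states of
the oscillator. We identify $\hs$ with $\hs\otimes|0\rangle$, put
$P_0=|0\rangle\langle0|$, and suppress ampliations. The following is assumed
throughout.

\begin{itemize}
\item[(A)] There are dense subspaces $D_1\subset D_0\subset\hs$, with
$E_{00},E_{10}$ defined on $D_0$ and $E_{01},E_{11}$ defined on $D_1$, such
that $E_{11}$ is essentially self-adjoint on $D_1$ and
$\bE=\bigl(\begin{smallmatrix}E_{00}&E_{01}\\E_{10}&E_{11}\end{smallmatrix}\bigr)$
is essentially self-adjoint on $D_0\oplus D_1$.
\end{itemize}
Closures are denoted by the same symbols. The subspaces $D_i$ need not be
invariant under any of the operators. The Hamiltonian $H(\eps)$ is symmetric on
the linear span $\cD$ of $D_0\otimes|0\rangle$ and $D_1\otimes|n\rangle$,
$n\ge1$.

\nparagraph{Cocycles}
By a cocycle we mean a strongly continuous adapted family of contractions with
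$U_0=I$ and $U_t=U_{t,s}U_s$, where $U_{t,s}$ is $U_{t-s}$ shifted to the
interval $[s,t]$. For $f,g\in\mathbb C$ the partial matrix elements
$$
 Q_t^{gf}=\langle\pi(g1_{[0,t]})|\,U_t\,|\pi(f1_{[0,t]})\rangle
$$
form strongly continuous contraction semigroups. For $U_t=I$ they equal
$e^{t\chi}$, where $\chi=\chi(g,f)=\bar gf-\frac12|g|^2-\frac12|f|^2$.

Let $f,g$ now be compactly supported step functions, with values $f_j,g_j$ on
consecutive intervals $I_1,\dots,I_m$ covering $\mathbb R_+$, and let
$\tau_j=|I_j\cap[s,t]|$. Then
\begin{equation}\label{eq:product}
 \langle\pi(g)|U_{t,s}|\pi(f)\rangle=
 \langle\pi(g1_{[s,t]^c}),\pi(f1_{[s,t]^c})\rangle\,
 Q^{g_mf_m}_{\tau_m}\cdots Q^{g_1f_1}_{\tau_1}.
\end{equation}
Conversely, a family of contractions that satisfies \eqref{eq:product} for
strongly continuous semigroups is a cocycle. See \cite[section 1]{LW}; time
reversal exchanges our cocycles with the left cocycles used there.

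We use the Trotter--Kato theorem in the following form
\cite[Theorem 1]{BvHS}. Let $G_\eps$ generate contraction semigroups on a
Hilbert space, and let $G$ generate one on a closed subspace. Suppose that for
each $x$ in a core for $G$ there are $x_\eps\to x$ with
$G_\eps x_\eps\to Gx$. Then $e^{tG_\eps}\to e^{tG}$ strongly on that subspace,
uniformly for bounded $t$.

\begin{definition}
A solution of \eqref{eq:qsde} is a cocycle $U_t(\eps)$ whose semigroups
$Q_t^{gf}(\eps)$ have generators $G_\eps^{gf}$ satisfying
$$
 (G_\eps^{gf})^\dag\supset A_\eps^{gf}:=
 (K_\eps^\dag+gL_\eps^\dag-\bar fL_\eps+\bar\chi)|_{\cD}.
$$
\end{definition}

By \eqref{eq:product}, this says that \eqref{eq:qsde} holds after
multiplication on the left by $\langle u|$, for each $u\in\cD$. The resulting
equation has bounded integrands, so the quantum It\^o formula applies to it.

\begin{lemma}\label{lem:exist}
A solution exists for every $\eps>0$. If $E_{00}$ and $E_{10}$ are bounded,
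then $\cD$ is a core for each $(G^{gf}_\eps)^\dag$ and the solution is unique.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1.1]{LW}. Suppose $F$ generates a
contraction semigroup, $L$ and $L^\dag$ are $F$-bounded with relative bound
zero, and $2\re\langle u,Fu\rangle+\|Lu\|^2\le0$ on $\Dom F$. Then there is a
cocycle $U_t$ with $dU_t^\dag=U_t^\dag(F\,dt+L^\dag dA_t-L\,dA_t^\dag)$ on
$\Dom F$.

Put $c=\gamma/2\eps$ and $N_1=(I+N)^{1/2}$. Let $A$ be a maximal dissipative
extension of the skew-symmetric operator $iN_1^{-1}H(\eps)N_1^{-1}|_{\cD}$,
and put $F=c-N_1(c-A)N_1$. Then $F$ extends $K_\eps^\dag|_{\cD}$, the operator
$c-F$ has a bounded inverse, and $\re\langle u,Fu\rangle\le-c\|bu\|^2$ on
$\Dom F$. This inequality also gives the relative bounds, so the theorem
applies with $L=L_\eps$.

In the bounded case, $\cD$ is a core for the normal operator
$F_0=(iE_{11}-\gamma/2)N/\eps$. The operator $(A_\eps^{gf}-F_0)N_1^{-1}$ is
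bounded, and $\|N_1(\lambda-F_0)^{-1}\|\to0$ as $\lambda\to\infty$. Hence
$(\lambda-A_\eps^{gf})\cD$ is dense for large $\lambda$. Thus $\cD$ is a core,
and uniqueness follows from \eqref{eq:product}.
\end{proof}

From now on $U_t(\eps)$ is any choice of solutions. The next inequality
replaces the assumptions on invariant domains made in earlier work.

\begin{lemma}\label{lem:diss}
Every $\xi\in\Dom G_\eps^{gf}$ belongs to $\Dom b$, and
$$
 2\re\langle\xi,G_\eps^{gf}\xi\rangle+\|(L_\eps+f-g)\xi\|^2\le0 .
$$
\end{lemma}

\begin{proof}
The vector $\pi((g+1)1_{[0,h]})-e^{h\chi(g,g+1)}\pi(g1_{[0,h]})$ is orthogonal
to $\pi(g1_{[0,h]})$ and has squared norm $1-e^{-h}\le h$. Put
$$
 M_h=h^{-1}\bigl(Q_h^{g+1,f}(\eps)-e^{h\chi(g+1,g)}Q_h^{gf}(\eps)\bigr).
$$
Since $U_h(\eps)$ is a contraction, Bessel's inequality gives
$\|Q_h^{gf}(\eps)\xi\|^2+h\|M_h\xi\|^2\le\|\xi\|^2$. Therefore
$\limsup_{h\to0}\|M_h\xi\|^2\le-2\re\langle\xi,G_\eps^{gf}\xi\rangle$.
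On the other hand $\chi(g+1,f)-\chi(g,f)-\chi(g+1,g)=f-g$, so for $u\in\cD$
$$
 \langle u,M_h\xi\rangle\longrightarrow
 \langle(L_\eps^\dag+\bar f-\bar g)u,\xi\rangle .
$$
As $\cD$ is a core for $b^\dag$, both assertions follow.
\end{proof}

\nparagraph{The fast dynamics}
Let $\hf$ be a second copy of $\Gamma(L^2(\mathbb R_+))$, and define the
unitary $(d_\eps f)(s)=\sqrt\eps f(\eps s)$. The cocycle
$$
 X_s(\eps)=\Gamma(d_\eps)\,U_{\eps s}(\eps)\,\Gamma(d_\eps)^\dag
 \quad\text{on }\hs\otimes\ho\otimes\hf
$$
solves \eqref{eq:qsde} with coupling $\sqrt\gamma\,b$ and Hamiltonian
$E_{11}N+H_1$, where
$$
 H_1=\sqrt\eps\,(E_{10}b^\dag+E_{01}b)+\eps E_{00}.
$$
The solution $X_s$ for $H_1=0$ is explicit. If $E_{11}=\omega$ is a real
number, $X_s$ is the second quantization of the map
\begin{equation}\label{eq:linear}
 (\alpha,f)\mapsto(z(s),f+\sqrt\gamma\,z1_{[0,s]}),\qquad
 \dot z=-(\tfrac\gamma2+i\omega)z-\sqrt\gamma f,\quad z(0)=\alpha,
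\end{equation}
on $\mathbb C\oplus L^2(\mathbb R_+)$. This map is unitary, since
$\frac d{ds}|z|^2=|f|^2-|f+\sqrt\gamma z|^2$ and the differential equation can
be solved backwards. The QSDE is verified by differentiating on exponential
vectors. For general $E_{11}$ we integrate against its spectral measure
$P(d\omega)$. In particular $V_t(\eps)$ is unitary.

Let $h_\omega(s)=\sqrt\gamma\,e^{-(\gamma/2+i\omega)s}$, a unit vector in
$L^2(\mathbb R_+)$. We define the isometry
\begin{equation}\label{eq:J}
 J:\hs\otimes\ho\to\hs\otimes\hf,\qquad
 J(v\otimes|n\rangle)=\int P(d\omega)v\otimes h_\omega^{\otimes n},
\end{equation}
and write $J_0$ for the same map with $E_{11}=0$. With $q_s=1-e^{-\gamma s}$
we have
\begin{gather}
 \|P_0X_s\,\phi\otimes\Omega\|^2=\langle J\phi,X_s\,\phi\otimes\Omega\rangle
 =\langle\phi,q_s^N\phi\rangle,\label{eq:q}\\
 \|bX_s\,\phi\otimes\Omega\|=e^{-\gamma s/2}\|b\phi\|,\qquad
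 J_0^\dag J=(I+iE_{11}/\gamma)^{-N}.\label{eq:JJ}
\end{gather}
It suffices to check these for $E_{11}=\omega$ and $\phi=|n\rangle$. There they
follow from \eqref{eq:linear} with $f=0$ and from
$\langle h_0,h_\omega\rangle=\gamma/(\gamma+i\omega)$. By \eqref{eq:q},
\begin{equation}\label{eq:tail}
 \|X_s\,\phi\otimes\Omega-J\phi\|^2=2\langle\phi,(I-q_s^N)\phi\rangle
 \le2e^{-\gamma s}\|b\phi\|^2,
\end{equation}
and $X_s\,\phi\otimes\Omega\to J\phi$ as $s\to\infty$ for every $\phi$.

\section{Strong coupling limit ($\eps\to0^+$)}

Under (A) the product $E_{01}RE_{10}$ need not be defined on $D_0$. We
therefore define the limit generators as Schur complements. This is a
standard construction in the theory of passive linear systems; compare
\cite[Theorem 3.1]{KZ}. For $f,g\in\mathbb C$ put
$$
 B=\begin{pmatrix}\chi&\sqrt\gamma\,\bar g\\
 -\sqrt\gamma\,f&-\gamma/2\end{pmatrix},
$$
and declare that $G^{gf}x=z$ if there is a $y$ with
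\begin{equation}\label{eq:schur}
 (x,y)\in\Dom\bE,\qquad (B-i\bE)(x,y)=(z,0).
\end{equation}

\begin{lemma}\label{lem:schur}
$G^{gf}$ is the generator of a contraction semigroup $Q^{gf}_t$ on $\hs$.
\end{lemma}

\begin{proof}
Taking the inner product of \eqref{eq:schur} with $(x,y)$ gives
\begin{equation}\label{eq:balance}
 2\re\langle x,z\rangle+\|\sqrt\gamma\,y+(f-g)x\|^2=0 .
\end{equation}
Thus $x=0$ forces $y=z=0$, and $G^{gf}$ is a dissipative operator. The closed
operator $\operatorname{diag}(I,0)-B+i\bE$ and its adjoint both have real part
$\|x\|^2+\frac12\|\sqrt\gamma y+(f-g)x\|^2$, which is coercive. It is
therefore boundedly invertible, so $I-G^{gf}$ is onto. On a Hilbert space this
implies that $G^{gf}$ is densely defined, and the Lumer--Phillips theorem
applies.
\end{proof}

\begin{lemma}\label{lem:ground}
We have $Q_t^{gf}(\eps)\to Q_t^{gf}$ strongly on $\hs$, uniformly for bounded
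$t$. There is a unique cocycle $U_t$ on $\hs\otimes\hr$ with semigroups
$Q_t^{gf}$. If $\eps_k\to0$, $s_k\to s$ and $t_k\to t$ with $s_k\le t_k$, then
$U_{t_k,s_k}(\eps_k)\psi\to U_{t,s}\psi$ weakly in $\mathfrak h$ for all
$\psi\in\hs\otimes\hr$.
\end{lemma}

\begin{proof}
Fix $v\in\hs$, and let $\xi=(I-G_\eps^{gf})^{-1}v=\sum_n\xi_n\otimes|n\rangle$.
Lemma \ref{lem:diss} gives
\begin{equation}\label{eq:energy}
 \|\xi\|^2+\tfrac12\|(L_\eps+f-g)\xi\|^2\le\re\langle\xi_0,v\rangle .
\end{equation}
Hence $\|\xi\|\le\|v\|$ and $\|b\xi\|=O(\sqrt\eps)$. Along a subsequence,
$(\xi_0,\xi_1/\sqrt\eps)$ converges weakly to some $(x,y)$.

For $(u,w)\in D_0\oplus D_1$ put
$\theta=u\otimes|0\rangle+\sqrt\eps\,w\otimes|1\rangle\in\cD$. Then
\begin{multline*}
 \langle\theta,\xi-v\rangle=\langle A_\eps^{gf}\theta,\xi\rangle
 =\langle(B^\dag+i\bE)(u,w),(\xi_0,\xi_1/\sqrt\eps)\rangle\\
 +\sqrt\eps\,\langle(iE_{00}+\bar\chi)w,\xi_1\rangle
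 +\sqrt2\,\langle(iE_{10}+\sqrt\gamma g)w,\xi_2\rangle .
\end{multline*}
The last two terms tend to zero, so
$\langle u,x-v\rangle=\langle(B^\dag+i\bE)(u,w),(x,y)\rangle$. By essential
self-adjointness, \eqref{eq:schur} holds with $z=x-v$. That is,
$x=(I-G^{gf})^{-1}v$.

By \eqref{eq:balance}, the right side of \eqref{eq:energy} tends to
$\|x\|^2+\frac12\|\sqrt\gamma y+(f-g)x\|^2$. Also $P_0(L_\eps+f-g)\xi$ tends
weakly to $\sqrt\gamma y+(f-g)x$. Hence $\limsup\|\xi\|\le\|x\|$, and
$\xi\to x$ in norm. The limit does not depend on the subsequence, and
$G_\eps^{gf}\xi=\xi-v\to G^{gf}x$. The Trotter--Kato theorem now gives the
first assertion.

It follows that the right side of \eqref{eq:product} converges strongly on
$\hs$. The vectors $\pi(f)$ with $f$ a step function are total, and all the
operators are contractions. So the weak limits exist and satisfy
\eqref{eq:product} with the semigroups $Q^{gf}_t$.
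\end{proof}

For $\bE=0$ we find $G^{gf}=\chi(g,-f)$, so the limit cocycle of $V_t(\eps)$
is $(-1)^{\Lambda_t}$. In general we define
$$
 \tilde U_t=(-1)^{\Lambda_t}U_t .
$$
This is a cocycle with generators $G^{-g,f}$, and it is the meaning we give to
\eqref{eq:limit}. Indeed, suppose $u\in D_0$ and
$R^\dag u,R^\dag E_{10}u\in D_1$. Pair \eqref{eq:schur} with $(u,w)$, where
$w=R^\dag(iE_{10}+\sqrt\gamma g)u$. This gives
$$
 (G^{gf})^\dag u=\{\bar\chi+iE_{00}
 -(\sqrt\gamma\bar f-iE_{01})R^\dag(\sqrt\gamma g+iE_{10})\}u .
$$
With $g$ replaced by $-g$, this is \eqref{eq:limit} tested against $u$.

If $E_{10}$ is bounded, the formula holds on
$\Dom E_{00}=\Dom(G^{gf})^\dag$. In that case $\tilde U_t$ is the unitary
solution of \eqref{eq:limit}, obtained by Picard iteration in the interaction
picture with respect to $E_{00}$.

We turn to the initial layer. A \emph{cutoff} is a function
$\delta=\delta(\eps)>0$ with $\delta\to0$ and $\delta/\eps\to\infty$. We write
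$T=\delta/\eps$.

\begin{lemma}\label{lem:fast}
For every cutoff and every $\phi\in\hs\otimes\ho$, we have
$X_T(\eps)\,\phi\otimes\Omega\to J\phi$ in norm.
\end{lemma}

\begin{proof}
On $\cD$, the adjoint generators of $X_s(\eps)$ and of $X_s$ differ by $iH_1$,
which tends to zero pointwise. By Lemma \ref{lem:exist}, $\cD$ is a core for
the adjoint generators of $X_s$. The Trotter--Kato theorem for the adjoint
semigroups, together with \eqref{eq:product}, shows that $X_s(\eps)\to X_s$
weakly for fixed $s$. As $X_s$ is unitary, the convergence is strong.

Fix $s$ and put $\zeta=P_0X_s\,\phi\otimes\Omega$. In this vector the
oscillator is empty and the field is in the vacuum after time $s$. Lemma
\ref{lem:ground} gives
$$
 \langle\zeta,X_{T,s}(\eps)\zeta\rangle
 =\langle\zeta,Q^{00}_{\delta-\eps s}(\eps)\zeta\rangle\to\|\zeta\|^2,
$$
so $X_{T,s}(\eps)\zeta\to\zeta$. By the cocycle identity,
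$$
 \limsup_{\eps\to0^+}\|X_T(\eps)\,\phi\otimes\Omega-J\phi\|
 \le\|X_s\,\phi\otimes\Omega-\zeta\|+\|\zeta-J\phi\| .
$$
The right side tends to zero as $s\to\infty$, by \eqref{eq:tail}.
\end{proof}

\section{Limit dynamics}

To display the outgoing pulse, we magnify the field on $[0,\delta]$ and leave
the rest unchanged. Given a cutoff, define the isometry
$$
 Z_\eps:\hr\to\hf\otimes\hr,\qquad
 Z_\eps e(f)=e(d_\eps(f1_{[0,\delta]}))\otimes e(f1_{(\delta,\infty)}).
$$
The limit cocycle $U_t$ acts trivially on $\hf$. Our main results require only
assumption (A). The term ``locally uniformly'' refers to compact subsets of
the indicated time interval.

\begin{theorem}\label{thm:layer}
For every cutoff and every $\psi\in\mathfrak h$,
$$
 Z_\eps U_t(\eps)\psi\longrightarrow U_tJ\psi
$$
weakly, locally uniformly in $t\in(0,\infty)$. If
$\|U_\tau J\psi\|=\|\psi\|$, the convergence is in norm, locally uniformly in
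$t\in(0,\tau]$. If $\|U_\tau(\eps)\psi\|=\|\psi\|$ for all $\eps$, this
condition is also necessary for norm convergence at time $\tau$.
\end{theorem}

\begin{theorem}\label{thm:main}
For all $\psi_1,\psi_2\in\mathfrak h$,
$$
 \lim_{\eps\to0^+}\langle\psi_1,\tilde U_t(\eps)\psi_2\rangle
 =\langle\psi_1,\tilde U_t\,(I+iE_{11}/\gamma)^{-N}\psi_2\rangle,
$$
locally uniformly in $t\in(0,\infty)$. For $t>0$, the vectors
$\tilde U_t(\eps)\psi$ converge in norm if
$$
 \psi\in\ker(E_{11}\otimes N)\quad\text{and}\quad\|\tilde U_t\psi\|=\|\psi\|.
$$
If $\|U_t(\eps)\psi\|=\|\psi\|$ for all $\eps$, these two conditions are also
necessary.
\end{theorem}

\begin{example}\label{ex:counter}
Let $\hs=\mathbb C$, $E_{00}=E_{10}=0$ and $E_{11}=\omega$ with
$0<|\omega|<\gamma/2$. Take $\psi=e(\alpha)\otimes\Omega$ with $\alpha\ne0$.
Directly from \eqref{eq:linear},
$$
 \langle\psi,\tilde U_t(\eps)\psi\rangle=
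 \exp\Bigl\{|\alpha|^2\,
 \frac{\gamma+i\omega e^{-(\gamma+i\omega)t/\eps}}{\gamma+i\omega}\Bigr\}
 \longrightarrow\exp\Bigl\{\frac{\gamma|\alpha|^2}{\gamma+i\omega}\Bigr\}.
$$
This agrees with Theorem \ref{thm:main}. It differs from the value
$\langle\psi,\tilde U_t\psi\rangle=e^{|\alpha|^2}$ asserted in
\cite[Theorem 4.2]{GvH}.
\end{example}

\begin{example}
Let $E_{10}$ be bounded, and let $E_{00}$, $E_{11}$ be self-adjoint with
$\Dom E_{00}\cap\Dom E_{11}$ a core for $E_{11}$. Then (A) holds and $U_t$ is
unitary, so Theorem \ref{thm:layer} gives norm convergence for every vector.
This covers the moving atom of \cite[Example 4.4]{GvH}, including its unbounded
kinetic energy. It also covers a driven optomechanical cavity, where
$E_{00}=p^2+x^2$, $E_{11}$ is proportional to $x$, and $E_{10}$ is a scalar.
\end{example}

\begin{example}\label{ex:explode}
Strong convergence can fail even for an empty oscillator and $E_{11}=0$. On
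$\hs=\ell^2(\mathbb Z_+)$, with basis $(e_m)$, let $E_{00}=E_{11}=0$ and
$$
 E_{10}e_m=c_me_{m+1},\qquad c_m=\sqrt{m+1}\,\log(m+2).
$$
Then (A) holds on finitely supported sequences, since $\bE$ is a direct sum of
finite matrices. Take $\psi=e_0\otimes|0\rangle\otimes\Omega$. By the It\^o
formula, the numbers $p_m(t)=\|\langle e_m|U_t\psi\|^2$ satisfy the forward
equations of a pure birth process with rates $4c_m^2/\gamma$. Since
$\sum c_m^{-2}<\infty$, we have $\|U_t\psi\|<1$ for all $t>0$.

Nevertheless $\|U_t(\eps)\psi\|=1$. To see this, let $Y_k$ be the finite rank
operator that multiplies $e_m\otimes|n\rangle$ by $\theta_k(m+n)$, where
$\theta_k(x)=\max\{0,1-k^{-1}\log\log(x+e)\}$. Then $b^\dag Y_kb-NY_k\ge0$
because $\theta_k$ decreases, and $\|[E_{10}b^\dag,Y_k]\|\le2/k$. The It\^o
formula gives
$$
 \|U_t(\eps)\psi\|^2\ge\langle U_t(\eps)\psi,Y_kU_t(\eps)\psi\rangle
 \ge1-\frac{4t}{k\sqrt\eps},
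$$
and we let $k\to\infty$. Thus elimination can create an explosion.
\end{example}

\begin{example}
Assumption (A) cannot be replaced by essential self-adjointness of $H(\eps)$.
On $L^2(\mathbb R)$ take $E_{10}=0$, $E_{11}=-d^2/dx^2$ and $E_{00}=x^{-4}$,
and let $D_0=D_1$ be the intersection of their domains. The operators
$nE_{11}+\eps E_{00}$ are essentially self-adjoint there. However,
$E_{11}+\eps E_{00}$ converges in the strong resolvent sense to the Laplacian
$E_D$ with a Dirichlet condition at the origin; this is Klauder's phenomenon
\cite{Sim}. Solving \eqref{eq:qsde} in the one-quantum sector shows that the
matrix element of $\tilde U_t(\eps)$ in the state $|1\rangle\otimes\Omega$ is
$$
 \int_0^{t/\eps}\gamma e^{-\gamma s}e^{-i(t-\eps s)E_{00}}
 e^{-is(E_{11}+\eps E_{00})}\,ds+O(e^{-\gamma t/\eps}).
$$
Its limit is $e^{-itE_{00}}(I+iE_D/\gamma)^{-1}$, so \eqref{eq:main} fails.
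\end{example}

\section{Limit output fields}

Each initial photon stays in the cavity for an exponentially distributed time,
during which it rotates the system by $E_{11}$. For a bounded operator $Y$ on
$\hs\otimes\hr$ we accordingly put
$$
 \Phi(Y)=\int_0^\infty\gamma e^{-\gamma s}\,e^{isE_{11}}Ye^{-isE_{11}}\,ds,
 \qquad \Phi^N(Y)=\sum_{n\ge0}\Phi^n(Y)\otimes|n\rangle\langle n| .
$$

\begin{theorem}\label{thm:obs}
Let $t>0$, let $E$ be a bounded operator on $\hs$, and let
$g\in L^2(\mathbb R_+)$ be supported in $[0,t]$. Put $Y=E\otimes W(g)$ and
$\tilde Y=E\otimes W(-g)$. For every $\psi\in\mathfrak h$,
$$
 \limsup_{\eps\to0^+}\bigl|\langle\psi,\{U_t(\eps)^\dag YU_t(\eps)
 -\Phi^N(\tilde U_t^\dag\tilde Y\tilde U_t)\}\psi\rangle\bigr|
 \le\|E\|\,(\|\psi\|^2-\|U_tJ\psi\|^2).
$$
In particular, if $U_t$ is isometric, then
$U_t(\eps)^\dag YU_t(\eps)\to\Phi^N(\tilde U_t^\dag\tilde Y\tilde U_t)$ in the
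weak operator topology.
\end{theorem}

The bound is attained in Example \ref{ex:explode} with $Y=I$. The map $\Phi^N$
is the correction needed in \cite[Theorems 4.3 and 5.1]{GvH}. For a spin with
$E_{11}=\lambda F_z$, it multiplies the matrix unit $|m\rangle\langle m'|$ by
$(1-i\lambda(m-m')/\gamma)^{-N}$.

\section{Highly excited oscillators}

In this section $E_{00}$ and $E_{10}$ are bounded, while $E_{11}$ is any
self-adjoint operator. Let $\phi_\eps\in\hs\otimes\ho$ be arbitrary unit
vectors, possibly entangled. Let $N_\eps$ be a random variable with the
distribution of $N$ in the state $\phi_\eps$.

\begin{definition}
A family $\zeta_\eps$ in the unit ball of $\hs\otimes\hf$ is an
\emph{effective initial state} for $\phi_\eps$ if, for some cutoff,
$$
 \|Z_\eps U_t(\eps)\,\phi_\eps\otimes\eta-U_t\,\zeta_\eps\otimes\eta\|\to0
$$
for all $\eta\in\hr$, locally uniformly in $t\in(0,\infty)$.
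\end{definition}

When $E_{11}=\sum_\omega\omega P_\omega$ has finite spectrum, as it does for
every finite-dimensional system, we put
$$
 E^d=\sum_\omega P_\omega E_{10}P_\omega,\qquad
 F_s=e^{-(\gamma/2-iE_{11})s}E^d .
$$
We then define a reservoir-free evolution on $\hs\otimes\ho$ by
\begin{equation}\label{eq:kick}
 \frac{d\cK_s(\eps)}{ds}=-i\sqrt\eps\,(F_sb^\dag+F_s^\dag b)\,\cK_s(\eps),
 \qquad\cK_0(\eps)=I.
\end{equation}
It has a strong limit $\cK_\infty(\eps)$ as $s\to\infty$; see
\eqref{eq:kicktail}.

\begin{theorem}\label{thm:large}
Suppose that $E_{00}$ and $E_{10}$ are bounded.
\begin{enumerate}
\item[(a)] An effective initial state exists if and only if
$\eps\log(1+N_\eps)\to0$ in probability. If this condition fails, then
$\liminf_{\eps\to0^+}\|P_0U_t(\eps)\,\phi_\eps\otimes\Omega\|<1$ for some $t>0$.
\item[(b)] If $\eps N_\eps\to0$ in probability, then $J\phi_\eps$ is an
effective initial state. Conversely, if $J\phi_\eps$ is an effective initial
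state for each of the models $E_{00}=E_{11}=0$, $E_{10}\in\mathbb CI$, then
$\eps N_\eps\to0$ in probability.
\item[(c)] If $E_{11}$ has finite spectrum, then $J\cK_\infty(\eps)\phi_\eps$
is an effective initial state whenever one exists.
\end{enumerate}
\end{theorem}

On a coherent state of amplitude $z/\sqrt\eps$, Duhamel's formula shows that
\eqref{eq:kick} acts, up to $O(\sqrt\eps)$, as the system Hamiltonian
$\bar zF_s+zF_s^\dag$. The kick in (c) is thus that of a decaying classical
pulse. When $E_{11}$ has infinite spectrum and $\eps N_\eps\not\to0$, part (a)
still applies, but we have no closed formula for the effective initial state.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:layer}}

Let $\Pi_\delta=\Gamma(1_{(\delta,\infty)})$ be the projection of $\hr$ onto
the vectors that are in the vacuum on $[0,\delta]$. It tends strongly to $I$.
For $t\ge\delta$, the cocycle identity and adaptedness give
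\begin{equation}\label{eq:split}
 Z_\eps U_t(\eps)\Pi_\delta\psi
 =U_{t,\delta}(\eps)\,X_T(\eps)\,(\Pi_\delta\psi\otimes\Omega),
\end{equation}
where $\Omega\in\hf$. Lemma \ref{lem:fast} extends to ampliations, because the
operators in it are contractions. Consequently
$$
 \sup_{t\ge\delta}\|Z_\eps U_t(\eps)\psi-U_{t,\delta}(\eps)J\psi\|\to0 .
$$
The oscillator is empty in $J\psi$. So if $\eps_k\to0$ and $t_k\to t>0$, Lemma
\ref{lem:ground} shows that $Z_{\eps_k}U_{t_k}(\eps_k)\psi\to U_tJ\psi$
weakly. The limit is continuous in $t$, so the convergence is locally uniform.

The function $t\mapsto\|U_tJ\psi\|$ is nonincreasing. If it equals $\|\psi\|$
at $\tau$, it does so on $[0,\tau]$. The approximating vectors have norm at most
$\|\psi\|$, so for $t\le\tau$ the sequences above converge in norm. The converse
follows by taking norms. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:layer} with $\bE=0$ gives
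$Z_\eps V_t(\eps)\psi_1\to(-1)^{\Lambda_t}J_0\psi_1$ in norm. Therefore, locally
uniformly in $t>0$,
\begin{multline*}
 \langle\psi_1,\tilde U_t(\eps)\psi_2\rangle
 =\langle Z_\eps V_t(\eps)\psi_1,Z_\eps U_t(\eps)\psi_2\rangle\\
 \longrightarrow\langle J_0\psi_1,\tilde U_tJ\psi_2\rangle
 =\langle\psi_1,\tilde U_tJ_0^\dag J\psi_2\rangle .
\end{multline*}
In the last equality we used that $J_0$ acts trivially on $\hs\otimes\hr$. The
limit formula now follows from \eqref{eq:JJ}.

Norm convergence holds if the limit vector has norm $\|\psi\|$. When
$\|U_t(\eps)\psi\|=\|\psi\|$, it holds only in that case. By the spectral
theorem, $(I+iE_{11}/\gamma)^{-N}$ preserves the norm of $\psi$ exactly when
$\psi\in\ker(E_{11}\otimes N)$, and it then fixes $\psi$. This gives the stated
conditions. \qed

\subsection{Proof of Theorem \ref{thm:obs}}

We have $Z_\eps Y=Y_\eps Z_\eps$, where
$$
 Y_\eps=E\otimes W(d_\eps(g1_{[0,\delta]}))\otimes W(g1_{(\delta,\infty)}).
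$$
Since $\|g1_{[0,\delta]}\|\to0$, we have $Y_\eps\to Y$ and
$Y_\eps^\dag\to Y^\dag$ strongly.

Write $Z_\eps U_t(\eps)\psi=U_tJ\psi+r_\eps$. By Theorem \ref{thm:layer},
$r_\eps\to0$ weakly, and hence
$\limsup\|r_\eps\|^2\le\|\psi\|^2-\|U_tJ\psi\|^2$. The cross terms vanish in
the limit, so
$$
 \langle U_t(\eps)\psi,YU_t(\eps)\psi\rangle
 =\langle\psi,J^\dag U_t^\dag YU_tJ\psi\rangle
 +\langle r_\eps,Y_\eps r_\eps\rangle+o(1).
$$
Here $U_t^\dag YU_t=\tilde U_t^\dag\tilde Y\tilde U_t$. Finally,
$J(v\otimes|n\rangle)$ is the $n$-particle function
$\gamma^{n/2}e^{-(\gamma/2+iE_{11})(s_1+\dots+s_n)}v$. Thus
$J^\dag Y'J=\Phi^N(Y')$ for every bounded $Y'$ on $\hs\otimes\hr$. \qed

\subsection{Proof of Theorem \ref{thm:large}}

By Lemma \ref{lem:exist} we may take $D_0=\hs$ and $D_1=\Dom E_{11}$. We assume
$\eps\le1$. The constants $c$ below, and those implicit in $O(\cdot)$, depend
only on $\gamma$ and the $E_{ij}$. For a unit vector $\phi$ we write
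$\Psi_s=X_s(\eps)\,\phi\otimes\Omega$.

We first settle the domain questions. The operator $X_s$ preserves the total
number $\mathcal N$ of quanta in $\ho\otimes\hf$. The operator $H_1$ changes
$\mathcal N$ by at most one and has norm $O(\sqrt{m+1})$ on $\mathcal N\le m$.
On that subspace, the $k$th Dyson term for the Hamiltonian $X_s^\dag H_1X_s$ is
therefore bounded by $(cs)^k\sqrt{(m+k)!/m!}\,/k!$. So the Dyson series
converges on finite-particle and exponential vectors, in the graph norm of
every power of $\mathcal N$, and defines a unitary propagator.

Multiplying this propagator by $X_s$ gives a cocycle whose semigroups satisfy
Duhamel's formula with perturbation $-iH_1$. By uniqueness this cocycle is
$X_s(\eps)$. Thus $U_t(\eps)$ is unitary, and
\begin{equation}\label{eq:dyson}
 \frac d{ds}X_s^\dag\Psi_s=-iX_s^\dag H_1\Psi_s
\end{equation}
when $\phi$ has finitely many quanta. The same series defines $\cK_s(\eps)$.
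The calculations in Steps 2--4 are made for such $\phi$, and the resulting
estimates extend by continuity.

\nparagraph{Step 1: reduction to the initial layer}
We first show that Lemma \ref{lem:ground} holds in norm, uniformly in the
system vector. We use a corrector of the kind employed in \cite{BS,BvHS,TN}.
Put $M=-iRE_{10}$. The coefficients of $dA_t^\dag$ and $dt$ in the equation for
$U_t$ are $L=\sqrt\gamma M$ and $K=-iE_{00}-iE_{01}M$. Define
$$
 Cv=\sum_{n=0}^2C_nv\otimes|n\rangle,\qquad
 C_n=\frac{(\sqrt\eps M)^n}{\sqrt{n!}},
$$
and set $C_n=0$ for all other $n$. The operator $K_\eps^\dag C$ is bounded. For
a unit vector $\psi=v\otimes\Omega$ the It\^o formula gives
$$
 \frac d{dt}\langle CU_t\psi,U_t(\eps)\psi\rangle=
 \langle(CK+K_\eps^\dag C+L_\eps^\dag CL)U_t\psi,U_t(\eps)\psi\rangle .
$$
The $n$th component of the operator in parentheses is
\begin{multline*}
 \Bigl[C_nK+iE_{00}C_n+i\sqrt{\tfrac{n+1}\eps}\,E_{01}C_{n+1}\Bigr]\\
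 +\Bigl[\tfrac n\eps(iE_{11}-\tfrac\gamma2)C_n
 +\sqrt{\tfrac n\eps}\,(iE_{10}C_{n-1}+\gamma C_{n-1}M)\Bigr].
\end{multline*}
The first bracket vanishes for $n=0$ and is $O(\sqrt\eps)$ for $n=1,2$. The
second vanishes for $n\le2$, because $(\gamma/2+iE_{11})M=-iE_{10}$, and is
$O(\sqrt\eps)$ for $n=3$. All other terms are zero. Since
$\|Cv-v\|\le c\sqrt\eps\,\|v\|$, we obtain
$$
 \|(U_t(\eps)-U_t)\,v\otimes\Omega\|^2\le c\sqrt\eps\,(1+t)\|v\|^2 .
$$
This is an operator norm bound, so it remains valid when $v$ is entangled with
an auxiliary space.

For constant $f$, the cocycle $W(f1_{[0,t]})^\dag U_t(\eps)W(f1_{[0,t]})$
solves \eqref{eq:qsde} with $E_{10}$ replaced by $E_{10}-i\sqrt\gamma f$, and
its limit is $W(f1_{[0,t]})^\dag U_tW(f1_{[0,t]})$. Hence the bound also holds
for constant coherent input, with $c$ depending on $f$. We telescope over the
intervals on which a step function is constant, and then use totality of the
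vectors $\pi(f)$. For every $\eta\in\hr$ and $\tau<\infty$ this gives
\begin{equation}\label{eq:norm}
 \sup_{0\le s\le t\le\tau}\ \sup_{\|v\|=1}
 \|(U_{t,s}(\eps)-U_{t,s})\,v\otimes\eta\|\to0 .
\end{equation}

For unit vectors $v$ and $\eta$ we also have
$$
 \|(U_\delta-I)\,v\otimes\eta\|\le2\|\eta-\Pi_\delta\eta\|
 +(2\|I-e^{\delta K}\|)^{1/2}\to0 .
$$
Together with \eqref{eq:norm}, this shows that $U_t\,\zeta_\eps\otimes\eta$
differs from $U_{t,\delta}(\eps)\,\zeta_\eps\otimes\eta$ by $o(1)$, for any
bounded family $\zeta_\eps\in\hs\otimes\hf$. Now use \eqref{eq:split} with
$\phi=\phi_\eps$, and the unitarity of $U_{t,\delta}(\eps)$. Uniformly for
$t\in[\delta,\tau]$,
$$
 \|Z_\eps U_t(\eps)\,\phi_\eps\otimes\eta-U_t\,\zeta_\eps\otimes\eta\|
 =\|\Psi_T-\zeta_\eps\|+o(1).
$$
Thus $\zeta_\eps$ is an effective initial state, with cutoff $\delta$, if and
only if $\|\Psi_T-\zeta_\eps\|\to0$.

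\nparagraph{Step 2: the emptying time, and part (a)}
We claim that for every $T>0$ and every unit vector $\phi$,
\begin{equation}\label{eq:empty}
 \bigl|\,\|P_0\Psi_T\|^2-\langle\phi,q_T^N\phi\rangle\bigr|
 \le\frac4\gamma\,\|E_{10}\|\sqrt\eps .
\end{equation}
The two quantities on the left are the values of
$p(s)=\|P_0X_{T,s}\Psi_s\|^2$ at $s=T$ and $s=0$. Both $\Psi_s$ and
$H_1\Psi_s$ are in the vacuum after time $s$. So \eqref{eq:dyson} and the
polarized form of \eqref{eq:q} give
$$
 p'(s)=\langle\Psi_s,i[H_1,q_{T-s}^N]\Psi_s\rangle .
$$
For $0\le q\le1$ we have
$\|[b,q^N]\|=\sup_{n\ge1}\sqrt n\,q^{n-1}(1-q)\le\sqrt{1-q}$, since
$nq^{n-1}(1-q)\le1$. Hence
$|p'(s)|\le2\sqrt\eps\,\|E_{10}\|e^{-\gamma(T-s)/2}$, which integrates to
\eqref{eq:empty}.

By Step 1, an effective initial state with cutoff $\delta$ exists if and only
if $\|P_0\Psi_T\|\to1$; one can then take $\zeta_\eps=P_0\Psi_T$. We have
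$1-ne^{-\gamma T}\le q_T^n\le\exp(-ne^{-\gamma T})$. By \eqref{eq:empty}, the
condition is therefore equivalent to
\begin{equation}\label{eq:criterion}
 N_\eps\,e^{-\gamma\delta/\eps}\to0\quad\text{in probability.}
\end{equation}
As $\delta\to0$, this implies $\eps\log(1+N_\eps)\to0$ in probability.
Conversely, if the latter holds, choose $a_\eps\to0^+$ with
$\mathbb P(\eps\log(1+N_\eps)>a_\eps)\to0$. Then
$\delta=a_\eps/\gamma+\sqrt\eps$ satisfies \eqref{eq:criterion}.

If the condition fails, then
$\limsup\mathbb P(1+N_\eps>e^{\gamma t/\eps})>0$ for some $t>0$. Applying
\eqref{eq:empty} with $T=t/\eps$ completes the proof of (a).

\nparagraph{Step 3: sufficiency in part (b)}
By Duhamel's formula, \eqref{eq:JJ}, and the inequality
$\|b^\dag\xi\|\le\|b\xi\|+\|\xi\|$,
\begin{align*}
 \|\Psi_T-X_T\,\phi\otimes\Omega\|
 &\le\int_0^T\|H_1X_s\,\phi\otimes\Omega\|\,ds\\
 &\le\frac4\gamma\,\|E_{10}\|\sqrt\eps\,\|b\phi\|
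 +T(\sqrt\eps\,\|E_{10}\|+\eps\|E_{00}\|).
\end{align*}
Take $\delta=\eps^{3/4}$. With \eqref{eq:tail} we get
$\|\Psi_T-J\phi\|\le c(\sqrt\eps\,\|b\phi\|+\eps^{1/4})$.

If $\eps N_\eps\to0$ in probability, there are $n_\eps$ with
$\eps n_\eps\to0$ and $\mathbb P(N_\eps>n_\eps)\to0$. Truncating $\phi_\eps$
to $N\le n_\eps$ changes it by $o(1)$. Hence $\|\Psi_T-J\phi_\eps\|\to0$.

\nparagraph{Step 4: an estimate uniform in the initial state}
Suppose $E_{11}$ has finite spectrum. We prove that, for every $T>0$ and every
unit vector $\phi$,
\begin{equation}\label{eq:uniform}
 \|\Psi_T-X_T(\cK_T(\eps)\phi\otimes\Omega)\|^2\le c\,(\sqrt\eps+\eps T).
\end{equation}
Let $E^o=E_{10}-E^d$, and put $H^d=E^db^\dag+E^{d\dag}b$ and
$H^o=E^ob^\dag+E^{o\dag}b$. Let $\Psi_s'$ be defined like $\Psi_s$, with
$\sqrt\eps H^d$ in place of $H_1$.

We first compare $\Psi_T$ with $\Psi'_T$. Put
$$
 \mathcal L(Y)=i[E_{11}N,Y]+\gamma b^\dag Yb-\tfrac\gamma2(NY+YN).
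$$
For distinct eigenvalues $\omega,\omega'$, define $r=r_{\omega\omega'}$
recursively by
$$
 \gamma n\,r(n-1)-d(n)\,r(n)=1\quad(n\ge0),\qquad
 d(n)=\gamma(n+\tfrac12)-i\omega-i(\omega-\omega')n .
$$
The recursion is chosen so that
$\mathcal L(P_\omega E_{10}P_{\omega'}b^\dag r(N))
=P_\omega E_{10}P_{\omega'}b^\dag$. The numbers $\rho_n=(n+1)|r(n)|$ satisfy
$$
 \rho_n\le\frac{n+1}{|d(n)|}\,(\gamma\rho_{n-1}+1),\qquad
 \frac{\gamma(n+1)}{|d(n)|}\to\frac{\gamma}{|\gamma-i(\omega-\omega')|}<1,
$$
so they are bounded. Put
$$
 S_1=\sum_{\omega\ne\omega'}P_\omega E_{10}P_{\omega'}\,b^\dag
 r_{\omega\omega'}(N),\qquad S=i(S_1+S_1^\dag).
$$
Then $\mathcal L(S)=iH^o$. Moreover $S$, $S\sqrt{N+I}$ and $\sqrt{N+I}\,S$ are
bounded.

For $Y=I+\sqrt\eps S$, the It\^o formula gives
$$
 \frac d{ds}\langle\Psi'_s,Y\Psi_s\rangle=
 \langle\Psi_s',(\mathcal L(Y)+i\sqrt\eps H^dY-iYH_1)\Psi_s\rangle .
$$
The terms of order $\sqrt\eps$ cancel. What remains is the operator
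$i\eps(H^dS-SH^d-SH^o-YE_{00})$, of norm $O(\eps)$. Therefore
$\|\Psi_T-\Psi_T'\|^2\le c(\sqrt\eps+\eps T)$.

It remains to compare $\Psi_T'$ with $X_T(\cK_T(\eps)\phi\otimes\Omega)$. Both
evolutions commute with every $P_\omega$, so we may assume $E_{11}=\omega$. Put
$\kappa=\gamma/2+i\omega$. By \eqref{eq:linear},
$$
 X_s^\dag bX_s=e^{-\kappa s}b+a_s,\qquad
 a_s=-\sqrt\gamma\int_0^se^{-\kappa(s-u)}\,dA_u .
$$
This is a detuned version of the Ornstein--Uhlenbeck representation of
\cite{GvH}. For $u\le s$ we have
$[a_s,a_u^\dag]=e^{-\kappa(s-u)}(1-e^{-\gamma u})$.

The vector $\hat\Psi_u=X_u^\dag\Psi'_u$ solves the Schr\"odinger equation with
Hamiltonian
$$
 \sqrt\eps\,(F_ub^\dag+F_u^\dag b+E^da_u^\dag+E^{d\dag}a_u).
$$
For fixed $s$, the function $u\mapsto a_s\hat\Psi_u$ starts at zero and solves
the same equation with source $-i\sqrt\eps\,[a_s,a_u^\dag]E^d\hat\Psi_u$. Hence
$\|a_s\hat\Psi_s\|\le2\sqrt\eps\,\|E^d\|/\gamma$. Since $a_s\Omega=0$,
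$$
 \Bigl|\frac d{ds}\langle\cK_s(\eps)\phi\otimes\Omega,\hat\Psi_s\rangle\Bigr|
 =\sqrt\eps\,|\langle E^d\cK_s(\eps)\phi\otimes\Omega,a_s\hat\Psi_s\rangle|
 \le\frac{2\eps}\gamma\,\|E^d\|^2 .
$$
Thus $\|\Psi_T'-X_T(\cK_T(\eps)\phi\otimes\Omega)\|^2\le c\,\eps T$, and
\eqref{eq:uniform} follows.

\nparagraph{Step 5: part (c), and necessity in part (b)}
Commuting $b$ through \eqref{eq:kick} in the same way gives
$\|b\cK_s(\eps)\phi\|\le\|b\phi\|+c\sqrt\eps$. Consequently, for $s'\ge s$,
\begin{equation}\label{eq:kicktail}
 \|(\cK_{s'}(\eps)-\cK_s(\eps))\phi\|
 \le c\sqrt\eps\,e^{-\gamma s/2}(1+\|b\phi\|).
\end{equation}
In particular $\cK_\infty(\eps)$ exists. Combining \eqref{eq:uniform},
\eqref{eq:tail} and \eqref{eq:kicktail}, we obtain
$$
 \|\Psi_T-J\cK_\infty(\eps)\phi\|\le
 c\,\bigl(\eps^{1/4}+\delta^{1/2}+e^{-\gamma T/2}(1+\|b\phi\|)\bigr).
$$
If \eqref{eq:criterion} holds, we can truncate $\phi_\eps$, at cost $o(1)$, to
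$N\le n_\eps$ with $n_\eps e^{-\gamma T}\to0$. So
$J\cK_\infty(\eps)\phi_\eps$ is an effective initial state for every cutoff
that admits one. This proves (c).

Finally let $E_{00}=E_{11}=0$ and $E_{10}=i\gamma z/2$, with $z\in\mathbb C$.
Then $\cK_\infty(\eps)=\exp\{\sqrt\eps(zb^\dag-\bar zb)\}$. If $J\phi_\eps$ is an
effective initial state, so is $J\cK_\infty(\eps)\phi_\eps$, with the same
cutoff. Step 1 then shows that
$\langle\phi_\eps,\cK_\infty(\eps)\phi_\eps\rangle\to1$.

Suppose this holds for every $z$. A Gaussian integral on exponential vectors
gives
$$
 \frac1\pi\int_{\mathbb C}e^{-|z|^2}e^{\sqrt\eps(zb^\dag-\bar zb)}\,d^2z
 =\frac2{2+\eps}\Bigl(\frac{2-\eps}{2+\eps}\Bigr)^N .
$$
By dominated convergence, the expectation of the right side in $\phi_\eps$
tends to one. This means that $\eps N_\eps\to0$ in probability. \qed

\end{document}
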